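\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\vol}{\operatorname{vol}(M)}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Calabi quasimorphisms from closed holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
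\maketitle

\begin{abstract}
\noindent
M.~Entov and L.~Polterovich found a continuous homogeneous Calabi
quasimorphism on the universal cover of the Hamiltonian group of every
closed monotone symplectic manifold with semi-simple quantum homology.
For $S^2$, $S^2\times S^2$ and $\C P^n$ they found one on the group
itself. We prove both theorems without Floer homology or spectral
invariants. Semi-simplicity gives closed holomorphic curves of every
genus $g$ with area at most a constant times $g$. These curves give an
inequality for products of commutators, and the Hahn--Banach theorem
turns the inequality into a quasimorphism.
\end{abstract}

\tableofcontents

\section{Introduction and results}

A real function $r$ on a group is a {\it quasimorphism} if its
{\it defect} $\sup_{x,y}|r(xy)-r(x)-r(y)|$ is finite. It is
{\it homogeneous} if moreover $r(x^m)=m\,r(x)$ for all integers $m$.
A homogeneous quasimorphism is additive on commuting elements $x,y$,
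as one sees by applying the defect bound to $x^m,y^m$ and dividing by
$m$. By a theorem of C.~Bavard \cite{Bav}, quasimorphisms are dual to
lower bounds for the stable commutator length. Usually one constructs
a quasimorphism in order to get such bounds. In this paper we go the
other way, and obtain a short proof of the main results of \cite{EP}.

\subsection{The theorems of Entov and Polterovich}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold and
$\vol=\int_M\omega^n$. Write $G=\Ham(M,\omega)$, and let $\tG$ be the
universal cover of $G$. A Hamiltonian $H:M\times[0,1]\to\R$ generates
elements $\tpsi_H\in\tG$ and $\psi_H\in G$. Put
$$\Cal(H)=\int_0^1dt\int_MH_t\,\omega^n .$$
An open set $U\subset M$ is {\it displaceable} if $h(U)$ misses the
closure of $U$ for some $h\in G$.

\begin{defin}
A quasimorphism $\tmu$ on $\tG$ is a {\it Calabi quasimorphism} if
$\tmu(\tpsi_F)=\Cal(F)$ whenever all the functions $F_t$ are supported
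in one displaceable open set. It is {\it continuous} if
$H\mapsto\tmu(\tpsi_H)$ is continuous in the uniform norm. For a
quasimorphism on $G$ the definitions are the same, with $\psi$ in
place of $\tpsi$.
\end{defin}

The manifold is {\it spherically monotone} if $c_1=\kappa[\omega]$ on
$\pi_2(M)$ for some $\kappa>0$. Its even quantum homology $QH_{ev}(M)$
(see Section~\ref{s-qh}) is {\it semi-simple} if it is a direct sum of
fields. The next two statements are Theorems 1.5 and 1.3 of \cite{EP}.
The first is given here with explicit constants.

\begin{thm}\label{thm-cover}
If $M$ is spherically monotone and $QH_{ev}(M)$ is semi-simple, then
$\tG$ carries a continuous homogeneous Calabi quasimorphism $\tmu$.
Its defect is at most $n\vol/\kappa$, and for all Hamiltonians $H,H'$
\begin{equation}\label{eq-lip}
|\tmu(\tpsi_H)-\tmu(\tpsi_{H'})|\le
\vol\int_0^1\Big(\max_M(H_t-H'_t)-\min_M(H_t-H'_t)\Big)\,dt .
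\end{equation}
\end{thm}

\begin{thm}\label{thm-group}
Let $M$ be $S^2$ with an area form, $S^2\times S^2$ with the sum of
two equal area forms, or $\C P^n$ with the Fubini--Study form. Then
$G$ carries a continuous homogeneous Calabi quasimorphism.
\end{thm}

\subsection{Discussion}

\subsubsection{Comparison with the known proof}

The proof in \cite{EP} homogenizes a spectral invariant, and so do its
later versions and extensions \cite{Ush,FOOO,PR}; see \cite{En3} for a
survey. That proof needs filtered Floer homology, its identification
with quantum homology, the filtered pair-of-pants product, Poincar\'e
duality for spectral invariants, and the fact that these invariants
lie in a nowhere dense action spectrum. (For the universal cover in
the special case of $\C P^n$ one can use generating functions instead
\cite{BS}.)

We use none of these. The proof of Theorem~\ref{thm-cover} has three
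steps.

\smallskip\noindent
1) Semi-simplicity makes every power of the quantum Euler class
non-zero. Hence every perturbed Cauchy--Riemann equation on a closed
surface of genus $g$ has a solution of area at most $ng/\kappa$.

\smallskip\noindent
2) A relation between Hamiltonian flows and $g$ commutators defines
such an equation, with curvature confined to one disc for each flow.
A flow with displaceable support, however large its Hamiltonian,
contributes a bounded amount to the resulting area estimate. The
reason is that if it is switched on slowly, the energy of the solution
absorbs its curvature (Lemma~\ref{lem-slow}).

\smallskip\noindent
3) The best estimate obtainable in this way is a subadditive function
which is bounded on commutators. Every such function dominates a
homogeneous quasimorphism. Domination alone gives continuity and the
Calabi property.

\smallskip
From the theory of holomorphic curves we quote Gromov compactness and
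the Ruan--Tian invariants with their composition law \cite{RT}. The
genus zero case of this law is the associativity of the quantum
product. For Theorem~\ref{thm-group} we also quote two results used
for the same purpose in \cite{EP}: the finiteness of $\pi_1(G)$ for
$S^2\times S^2$, and the invertibility of Seidel's elements.

The price is that our quasimorphism is not given by a formula. We do
not claim that it equals the one constructed in \cite{EP}.

\subsubsection{Earlier work}

The closest predecessor is M.~Entov's paper \cite{En2}. It bounds
commutator length by means of the Euler class and Hamiltonian
connections over surfaces of genus $g$, and for $\C P^n$ the constant
$n/\kappa$ already appears there. It builds on the K-area method of
M.~Gromov and L.~Polterovich (see \cite{Pol,En1}), and credits
F.~Lalonde with the idea of applying that method to commutators. Entov
also observes that, for projective spaces and Grassmannians, Bavard's
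theorem then yields a non-zero homogeneous quasimorphism. His
estimates rely on Floer theory, and the observation gives neither
continuity nor the Calabi property. What we add is the direct estimate
of step 2, and the use of duality in a form that treats all
displaceable sets and the uniform norm at once.

Step 3 is a one-sided variant of D.~Calegari's generalized Bavard
duality \cite{Cal}. Its proof follows the same pattern as an argument
of M.~Kawasaki \cite{Kaw}. Step 2 starts from the familiar fact that
if $h$ displaces the support of $f$, then $hf$ has no fixed points in
that support \cite{Sch,Ost}. Slow homotopies serve to control energy
in, for instance, \cite{CF}. An action selector without Floer homology
was constructed on aspherical manifolds in \cite{AHS}. Finally,
Lemma~\ref{lem-seidel}, which is needed only for
Theorem~\ref{thm-group}, is P.~Seidel's argument from
\cite[Section 4.3]{EP}; we include its proof.

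\section{Symplectic preliminaries}

From now on $M$ satisfies the hypotheses of Theorem~\ref{thm-cover},
and $C=n/\kappa$.

\subsection{Notation}

Our sign convention is $dH=\omega(\cdot,X_H)$. Hamiltonians need not
have zero mean, and we keep track of the mean by working in the group
$\Gamma=\tG\times\R$. Put
$$[H]=\big(\tpsi_H,\ \Cal(H)/\vol\big)\in\Gamma,\qquad
\ell(H)=\int_0^1\max_MH_t\,dt .$$
Every element of $\Gamma$ has the form $[H]$, and running $F$ first
and then $H$ gives $[H][F]$. A monotone change of time, which replaces
$H_t$ by $\tau'(t)H_{\tau(t)}$, affects neither $[H]$ nor $\ell(H)$.
We therefore assume that Hamiltonians vanish for $t$ near $0$ and $1$,
and extend them periodically in $t$.

\subsection{Gromov--Witten invariants and quantum homology}\label{s-qh}

We recall what we need from \cite{RT}. Homology has complex
coefficients unless stated otherwise. Fix a closed connected Riemann
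surface $\Sigma$ of genus $g$ with $k\ge3$ marked points, a class
$A\in H_2(M;\Z)$, and homogeneous classes $a_1,\dots,a_k\in H_*(M)$.
Take a generic $\omega$-compatible almost complex structure $J$ and a
generic inhomogeneous term $\nu$. The number
$\Phi_{A,g}(a_1,\dots,a_k)$ is the signed count of the solutions
$u:\Sigma\to M$ of
$$\bar\partial_Ju=\nu(z,u)$$
which represent $A$ and send the marked points to cycles representing
the $a_i$. It is zero unless
\begin{equation}\label{eq-dim}
\sum_i(2n-\deg a_i)=2c_1(A)+2n(1-g).
\end{equation}
It does not depend on $(J,\nu)$, on the marked points, or on the
complex structure of $\Sigma$. The count is also unchanged if $J$ is
allowed to depend on $z\in\Sigma$: every bubble has positive Chern
number, so the same cobordism argument applies (see
\cite[Chapter 8]{MS}). This last freedom is needed only in
Section~\ref{s-loops}.

If $\omega$ vanishes on $\pi_2(M)$, the quantum product is the
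intersection product, which is not semi-simple. So
$\omega(\pi_2(M))=\Omega\Z$ with $\Omega>0$. Let
$QH_*(M)=H_*(M)\otimes\C((q))$, and let $\Delta$ be the
$\C((q))$-bilinear extension of the intersection pairing. The quantum
product is defined by
$$\Delta(a*b,c)=\sum_A\Phi_{A,0}(a,b,c)\,q^{\omega(A)/\Omega}.$$
It is associative and graded commutative, its unit is $[M]$, and
$\Delta(a,b)=\Delta(a*b,[M])$.

We use semi-simplicity only through the absence of non-zero nilpotents
in $QH_{ev}(M)$. A first consequence is that $M$ has no odd homology
(cf.\ \cite{HMT}). Indeed, for odd classes $a,b$ we have $(a*b)^2=0$,
so $a*b=0$ and $\Delta(a,b)=0$, whereas $\Delta$ is non-degenerate.

Let $\{e_i\}$ and $\{e^i\}$ be $\Delta$-dual homogeneous bases of
$H_*(M)$. The {\it composition law} \cite{RT} states that
\begin{align*}
\Phi_{A,g}(a_1,\dots,a_k)
 &=\sum_i\Phi_{A,g-1}(a_1,\dots,a_k,e_i,e^i),\\
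\Phi_{A,0}(a_1,\dots,a_k)
 &=\sum_{A'+A''=A}\ \sum_i
 \Phi_{A',0}(a_1,a_2,e_i)\,\Phi_{A'',0}(e^i,a_3,\dots,a_k),
\end{align*}
for $g\ge1$ and $k\ge4$ respectively. Iterating these formulas, we
find that $\Phi_{A,g}=0$ unless $A$ is spherical, and that
\begin{equation}\label{eq-euler}
\sum_A\Phi_{A,g}(a,[M],[M])\,q^{\omega(A)/\Omega}=\Delta(\cE^g,a),
\qquad\text{where }\ \cE=\sum_ie_i*e^i .
\end{equation}
The element $\cE$ is the {\it Euler class} of L.~Abrams \cite{Abr}.
See \cite{BP} for the same computation in algebraic geometry.

\subsection{Connections and the action}\label{s-action}

Let $\Sigma$ be a compact Riemann surface, possibly with boundary. A
{\it connection} is a $1$-form $K$ on $\Sigma$ with values in
$C^\infty(M)$. Regarding $K$ as a $1$-form on $\Sigma\times M$, we get
a closed form $\omega_K=\omega-dK$. In a holomorphic coordinate $s+it$
write $K=P\,ds+Q\,dt$. The {\it curvature} of $K$ is $R\,ds\wedge dt$,
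where
$$R=\partial_sQ-\partial_tP+\omega(X_P,X_Q).$$
One has $[\partial_s+X_P,\partial_t+X_Q]=X_R$. We call $K$ {\it flat}
if $R=0$.

A smooth map $\phi=(f,c):\Sigma\to G\times\R$ defines a connection
$d\phi\cdot\phi^{-1}$. Its value on a tangent vector $v$ is the
function with mean $dc(v)$ whose Hamiltonian vector field is
$(\partial_vf)\circ f^{-1}$. This connection is flat. Indeed,
$\partial_s+X_P$ and $\partial_t+X_Q$ are the images of $\partial_s$
and $\partial_t$ under $(z,y)\mapsto(z,f_z(y))$, so they commute. Thus
$R$ is constant along $M$, and its mean is
$\partial_s\partial_tc-\partial_t\partial_sc=0$.

Let $J=\{J_z\}_{z\in\Sigma}$ be a family of compatible almost complex
structures on $M$. A {\it solution} for the pair $(K,J)$ is a smooth
map $u:\Sigma\to M$ with
$$\partial_su-X_P(u)+J_z\big(\partial_tu-X_Q(u)\big)=0 .$$
No boundary condition is imposed. This is the equation of
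Section~\ref{s-qh}, with $\nu$ the $(0,1)$-part of $X_K$. The
{\it action} $\cA(u)$ is the integral of $-\omega_K$ over the graph of
$u$. The pull-back of $\omega_K$ to the graph takes on
$(\partial_s,\partial_t)$ the value
\begin{multline*}
\omega(\partial_su,\partial_tu)+dP(\partial_tu)-dQ(\partial_su)
-\partial_sQ+\partial_tP\\
=\omega(\partial_su-X_P,\partial_tu-X_Q)-R .
\end{multline*}
Hence every solution satisfies the usual energy identity
\begin{equation}\label{eq-energy}
\cA(u)=\int_\Sigma\Big(R(u)-|\partial_tu-X_Q(u)|^2\Big)\,ds\wedge dt,
\end{equation}
where $|\xi|^2=\omega(\xi,J_z\xi)$.

\subsection{Closed curves of small area}

\begin{prop}\label{prop-curve}
On a closed connected Riemann surface of genus $g$, every pair $(K,J)$
has a solution $u$ with $\cA(u)\ge-Cg$.
\end{prop}

\begin{pf}
Since $\Delta(\cE,[M])=\dim H_*(M)$, the Euler class is non-zero.
There are no non-zero nilpotents, so $\cE^g\ne0$. By (\ref{eq-euler}),
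$\Phi_{A,g}(a,[M],[M])\ne0$ for some homogeneous $a$ and some
spherical $A$. By (\ref{eq-dim}), $c_1(A)\le ng$, and so
$\omega(A)\le Cg$.

Approximate our equation by generic ones. Each of them has a solution
in the class $A$. By Gromov compactness a subsequence converges to a
solution $u$ for $(K,J)$ with some holomorphic spheres attached. The
spheres have non-negative area, so $\int u^*\omega\le\omega(A)$.
Finally, $\cA(u)=-\int u^*\omega$ by Stokes' theorem.
\end{pf}

\section{Construction of the quasimorphism}

\subsection{An inequality for products of commutators}

On $\C\setminus\{0\}$ we use the coordinates $(s,t)\in\R\times\R/\Z$
given by $z=e^{2\pi(s+it)}$. Let $D_L=\{|z|\le e^{2\pi L}\}$.

\begin{defin}
A {\it cap} for a Hamiltonian $H$ is a pair $(K,J)$ on some disc $D_L$
such that $K=H_t\,dt$ near the boundary. A number $b$ is a
{\it ceiling} for $H$ if $H$ has a cap all of whose solutions satisfy
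$\cA(u)\le b$.
\end{defin}

\begin{thm}\label{thm-ineq}
Suppose that $[H_1]\cdots[H_k]\,w=1$ in $\Gamma$, where $w$ is a
product of $g$ commutators. If $b_i$ is a ceiling for $H_i$ for each
$i$, then
$$b_1+\dots+b_k+Cg\ge0 .$$
\end{thm}

\begin{pf}
Choose caps realizing the ceilings, and embed them disjointly,
preserving orientation, in a closed oriented surface $\Sigma$ of genus
$g$. Let $S$ be their complement. We extend the connection from the
caps so that it is flat over $S$.

Take the standard graph formed by the boundaries of the caps, by arcs
joining their points $t=0$ to a base point, and by $2g$ loops at the
base point. It cuts $S$ into a polygon $\Pi$. Label the boundary
circles by the $H_i$, the arcs by $0$, and the loops by Hamiltonians
representing the entries of the commutators, so that the boundary of
$\Pi$ spells the given relation. On a thin strip along an edge with
parameter $t\in[0,1]$ and label $H$, put $K=H_t\,dt$. Near the
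vertices put $K=0$. On a collar of $\partial\Pi$ we then have
$K=d\phi\cdot\phi^{-1}$, where $\phi$ follows the paths in $G\times\R$
generated by the successive labels. The relation says that these paths
form a contractible loop. So $\phi$ extends smoothly over $\Pi$, and
$d\phi\cdot\phi^{-1}$ is the required flat extension.

Extend the complex structure and the family $J$ from the caps to
$\Sigma$ in any way, and let $u$ be the solution given by
Proposition~\ref{prop-curve}. By (\ref{eq-energy}) its action over $S$
is non-positive. Its action over the $i$-th cap is at most $b_i$.
Hence $-Cg\le\cA(u)\le b_1+\dots+b_k$.
\end{pf}

\subsection{Two ceilings}

In this section $J$ is one fixed compatible almost complex structure.
Fix also a smooth non-decreasing function $\beta$ with $\beta(s)=0$
for $s\le0$ and $\beta(s)=1$ for $s\ge1$.

\begin{lemma}\label{lem-max}
The number $\ell(H)$ is a ceiling for $H$.
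\end{lemma}

\begin{pf}
Take $K=\beta(s)H_t\,dt$ on $D_2$. Then $R=\beta'(s)H_t$, and
(\ref{eq-energy}) gives $\cA(u)\le\ell(H)$.
\end{pf}

\begin{lemma}\label{lem-slow}
Let $Z\subset M$ be compact. Suppose that $H_t=0$ for
$t\in[0,\frac12]$ and that $\psi_H(Z)\cap Z=\emptyset$. If $F$
vanishes outside $Z\times[0,\frac12]$, then $\ell(H)$ is a ceiling for
$H+F$.
\end{lemma}

\begin{pf}
We claim that there is $\delta>0$ such that
\begin{equation}\label{eq-gap}
\int_0^1|\dot y-X_{H_t+\lambda F_t}(y)|^2\,dt\ge\delta
\end{equation}
for every $\lambda\in[0,1]$ and every smooth loop $y:\R/\Z\to M$ which
meets $Z$ at some time in $[0,\frac12]$. Otherwise, take a sequence of
pairs $(\lambda,y)$ along which the integral tends to zero. The
derivatives $\dot y$ are bounded in $L^2$. By the Arzel\`a--Ascoli
theorem a subsequence converges uniformly, and the limit $y$ is a
$1$-periodic orbit of some $H+\lambda F$ which meets $Z$ at a time in
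$[0,\frac12]$. During that interval the flow fixes $M\setminus Z$
pointwise, so both $y(0)$ and $y(\frac12)$ lie in $Z$. But
$y(0)=y(1)=\psi_H(y(\frac12))\notin Z$. This proves the claim.

Put $\lambda(s)=\beta(\epsilon(s-1))$, with $\epsilon>0$ so small that
$\max\lambda'\cdot\max|F|\le\delta$. Consider the cap
$$K=\big(\beta(s)H_t+\lambda(s)F_t\big)\,dt
\quad\text{on }D_{2+1/\epsilon},$$
and let $u$ be a solution. As in Lemma~\ref{lem-max}, the disc $D_1$
contributes at most $\ell(H)$ to (\ref{eq-energy}). The circle at a
height $s\ge1$ contributes
$$\lambda'(s)\int_0^1F_t(u)\,dt
-\int_0^1|\partial_tu-X_{H_t+\lambda(s)F_t}(u)|^2\,dt .$$
If the loop $u(s,\cdot)$ avoids $Z$ for $t\in[0,\frac12]$, the first
term is zero. If it does not, the first term is at most $\delta$,
while the second integral is at least $\delta$ by (\ref{eq-gap}). In
both cases the contribution is non-positive, so $\cA(u)\le\ell(H)$.
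\end{pf}

\subsection{A lemma from convex analysis}

\begin{lemma}\label{lem-hb}
Let $p$ be a real function on a group such that
$$p(xy)\le p(x)+p(y)\quad\text{and}\quad p(xyx^{-1}y^{-1})\le C$$
for all $x,y$. Then there is a homogeneous quasimorphism $\zeta\le p$
with defect at most $C$.
\end{lemma}

\begin{pf}
Note that $0\le p(1)\le C$. Interchanging two adjacent factors of a
product multiplies the product by one commutator, and so changes $p$
by at most $C$.

Let $V$ be the free abelian group with a generator $\br{x}$ for each
group element $x$. For $v=n_1\br{x_1}+\dots+n_k\br{x_k}$ put
$$\bar p(v)=\lim_{m\to\infty}\frac{p_m}{m},\qquad
p_m=p\big(x_1^{mn_1}\cdots x_k^{mn_k}\big).$$
We have $p_{m+m'}\le p_m+p_{m'}+k^2C$ and
$p_m\ge-m\sum_ip(x_i^{-n_i})$, so the limit exists and is finite by
Fekete's lemma. Reordering the terms of $v$ changes $p_m$ by a bounded
amount, and merging adjacent like terms does not change it. Hence
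$\bar p$ is well defined on $V$. It is subadditive, and
$\bar p(rv)=r\bar p(v)$ for integers $r\ge0$. So it extends to a
sublinear function on $V\otimes\Q$. By the Hahn--Banach theorem, whose
usual proof works for vector spaces over $\Q$, there is an additive
map $\zeta:V\to\R$ with $\zeta\le\bar p$.

Write $\zeta(x)$ for $\zeta(\br{x})$. Then
$\zeta(x)\le\bar p(\br{x})\le p(x)$. For every $r\in\Z$ the function
$\bar p$ vanishes on $\pm(\br{x^r}-r\br{x})$, so $\zeta$ is
homogeneous. Finally, $m-1$ interchanges of the form
$x^j\cdot y^j\cdot x\mapsto x^j\cdot x\cdot y^j$ turn $(xy)^m$ into
$x^my^m$. Therefore $\bar p\le C$ on $\pm(\br{xy}-\br{x}-\br{y})$,
which bounds the defect.
\end{pf}

\subsection{Proof of Theorem~\ref{thm-cover}}\label{s-proof}

For $x\in\Gamma$ put
$$p(x)=\inf\,(b_1+\dots+b_k+Cg).$$
The infimum is over all factorizations $x=[H_1]\cdots[H_k]\,w$ with
$w$ a product of $g\ge0$ commutators, and over all ceilings $b_i$ for
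the $H_i$. By Lemma~\ref{lem-max}, $p([H])\le\ell(H)$. A conjugate of
a commutator is a commutator, so factorizations of $x$ and $y$ combine
into one of $xy$, and their costs add. With $y=x^{-1}$,
Theorem~\ref{thm-ineq} gives $p(x)\ge-p(x^{-1})>-\infty$. Thus $p$ is
finite and subadditive. It is at most $C$ on commutators (take $k=1$
and $H_1=0$).

Let $\zeta\le p$ be given by Lemma~\ref{lem-hb}. For $c\in\R$ the
central element $(1,c)\in\Gamma$ is generated by a Hamiltonian
depending only on time, with $\ell=c$. So $\zeta(1,\pm c)\le\pm c$,
and therefore $\zeta(1,c)=c$. Define
$$\tmu(f)=-\vol\cdot\zeta(f,0),\qquad f\in\tG .$$
This is a homogeneous quasimorphism with defect at most $C\vol$. Since
$\zeta$ is additive on commuting elements,
\begin{equation}\label{eq-mu}
\tmu(\tpsi_H)=\Cal(H)-\vol\cdot\zeta([H]).
\end{equation}

\medskip\noindent
{\bf Continuity.} Let $\psi^t_{H'}$ be the flow of $H'$. The
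Hamiltonian $(H_t-H'_t)\circ\psi^t_{H'}$, run for $t\in[0,m]$,
generates $[H']^{-m}[H]^m$. Hence
$$m\,\zeta([H])-m\,\zeta([H'])-C\le p\big([H']^{-m}[H]^m\big)
\le m\,\ell(H-H').$$
Let $m\to\infty$, and then exchange $H$ and $H'$. We get
$$-\ell(H'-H)\le\zeta([H])-\zeta([H'])\le\ell(H-H').$$
The number $\Cal(H-H')/\vol$ lies in the same interval, so
(\ref{eq-mu}) gives (\ref{eq-lip}).

\medskip\noindent
{\bf The Calabi property.} Let all $F_t$ be supported in an open set
$U$ displaced by $\psi_H$. By (\ref{eq-mu}) we must show that
$\zeta([F])=0$. We can approximate $F$ uniformly by Hamiltonians
$\rho\circ F$, where $\rho:\R\to\R$ is smooth and vanishes near $0$.
By continuity we may thus assume that all $F_t$ vanish outside one
compact set $Z\subset U$.

After a change of time, $H_t=0$ for $t\in[0,\frac12]$. For each
$m\in\Z$ the element $[F]^m$ is generated by a Hamiltonian $F^{(m)}$
vanishing outside $Z\times[0,\frac12]$, and $[H+F^{(m)}]=[H][F]^m$. By
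Lemma~\ref{lem-slow},
$$\zeta([H])+m\,\zeta([F])-C\le p\big([H][F]^m\big)\le\ell(H).$$
Since this holds for all $m\in\Z$, we conclude that $\zeta([F])=0$.
\hfill$\square$

\section{Ceilings and Hamiltonian loops}\label{s-loops}

\subsection{Proof of Theorem~\ref{thm-group}}

The manifolds in question are spherically monotone, and $S^2$ is
$\C P^1$ up to scaling. The quantum homology of $\C P^n$ is the field
$\C((q))[a]/(a^{n+1}-q)$. That of $S^2\times S^2$ is
$\C((q))[a,b]/(a^2-q,\,b^2-q)$, a sum of two fields (see \cite{MS}).
So Section~\ref{s-proof} provides $\zeta$ and $\tmu$.

It suffices to show that $\tmu$ vanishes on the central subgroup
$\pi_1(G)\subset\tG$. Then $\tmu$ descends to $G$ and keeps all its
properties. For $S^2\times S^2$ the group $\pi_1(G)$ is finite
\cite{Gro}, so the vanishing follows from homogeneity. For $\C P^n$ we
use the next proposition, which is proved in Section~\ref{s-last}.

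\begin{prop}\label{prop-loop}
Let $M=\C P^n$. Let $\{\gamma_t\}$ be a loop in $G$ obtained by
running $n+1$ times through a loop based at the identity, and let $H$
be its Hamiltonian with zero mean at each time. Then every $b>0$ is a
ceiling for $H$.
\end{prop}

It gives $(n+1)\,\zeta(\alpha,0)\le p(\alpha^{n+1},0)\le0$ for every
$\alpha\in\pi_1(G)$. Applying this to $\alpha^{-1}$ as well, we get
$\tmu(\alpha)=0$.
\hfill$\square$

\subsection{Sections of the fibration over $S^2$}

Let $\gamma$ and $H$ be as in Proposition~\ref{prop-loop}, and put
$K=\beta(s)H_t\,dt$ on $\C$. Attach $(S^2\setminus D_1)\times M$ to
$\C\times M$ by the map $(z,y)\mapsto(z,\gamma_t(y))$. The result is a
fibration $E$ over $S^2=\C\cup\{\infty\}$. The attaching map pulls
$\omega_K$ back to $\omega$, so $\omega_K$ extends to a closed form on
$E$. Let $W$ be its cohomology class. We have
$$\omega_K^{n+1}=-(n+1)\,\beta'(s)H_t\,\omega^n\wedge ds\wedge dt,$$
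and $H_t$ has zero mean. Hence $W^{n+1}=0$.

Choose a smooth family $J$ of compatible almost complex structures on
the fibres of $E$. Call a smooth section of $E$ {\it holomorphic} if
over $\C$ it is the graph of a solution for $(K,J)$. Let $c_1^{v}$ be
the first Chern class of the vertical tangent bundle. After a generic
perturbation of $(K,J)$ the following hold.

\begin{itemize}
\item[(i)] The holomorphic sections in a homology class $\sigma$ form
an oriented manifold $\cM_\sigma$ of dimension $2n+2c_1^v(\sigma)$.
Evaluation at a point of $S^2$ is a pseudocycle, and so defines a
class $S_\sigma\in H_*(M)$ \cite[Chapter 8]{MS}.
\item[(ii)] The classes $S_\sigma$ are not all zero, because they are
the coefficients of an invertible element of quantum homology. This is
Seidel's theorem \cite{Se}. For the approach through closed curves see
\cite{LMP} and \cite[Section 11.4]{MS}.
\end{itemize}

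It is enough to perturb $K$ over $D_0$, since every section passes
over $D_0$ and elements of the cokernel of the linearized equation
satisfy unique continuation. We do so. This does not change $W$.

\begin{lemma}[Seidel]\label{lem-seidel}
If $\cM_\sigma$ is non-empty, then $W(\sigma)\ge0$.
\end{lemma}

\begin{pf}
Classes of sections differ by multiples of the class of a line in the
fibre, on which $c_1^v=n+1$ and $W=\Omega$. Since $\gamma$ is an
$(n+1)$-fold iterate, $E$ is pulled back from another fibration by
$z\mapsto z^{n+1}$. A pulled back section has $c_1^v$ divisible by
$n+1$. So we can list the classes of sections as $\sigma_j$, $j\in\Z$,
with
$$c_1^v(\sigma_j)=j(n+1),\qquad W(\sigma_j)=W(\sigma_0)+j\Omega .$$
By (i), $\cM_{\sigma_j}$ is empty for $j<0$. It remains to show that
$W(\sigma_0)=0$.

The $2n$-manifold $\cM=\cM_{\sigma_0}$ is compact, since a limit with
bubbles would contain a holomorphic section with $j<0$. For $j>0$ the
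class $S_{\sigma_j}$ has degree greater than $2n$, so it is zero. By
(ii), evaluation at a point is therefore a map $\cM\to M$ of non-zero
degree. The pull-back $\theta\in H^2(\cM;\R)$ of $[\omega]$ under this
map satisfies $\int_\cM\theta^n\ne0$.

Now pull $W$ back by the map $\cM\times S^2\to E$,
$(v,z)\mapsto v(z)$. We get $\theta+W(\sigma_0)\eta$, where $\eta$ is
the positive generator of $H^2(S^2;\Z)$. Since $W^{n+1}=0$,
$$0=\int_{\cM\times S^2}\big(\theta+W(\sigma_0)\eta\big)^{n+1}
=(n+1)\,W(\sigma_0)\int_\cM\theta^n .$$
Hence $W(\sigma_0)=0$.
\end{pf}

\subsection{Proof of Proposition~\ref{prop-loop}}\label{s-last}

For each $L\ge2$ the restriction of $(K,J)$ to $D_L$ is a cap for $H$.
If $b>0$ is not a ceiling, each of these caps has a solution $u_L$
with $\cA(u_L)>b$. The curvature vanishes outside $D_1$, so by
(\ref{eq-energy}) the energies $\int|\partial_tu_L-X_Q|^2$ are bounded
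independently of $L$.

Let $L\to\infty$. By Gromov compactness and removal of singularities
\cite[Chapter 4]{MS}, a subsequence converges to a solution
$u:\C\to M$ of finite energy, smoothly on compact sets away from
finitely many points. In (\ref{eq-energy}) apply dominated convergence
to the curvature term and Fatou's lemma to the energy. This gives
$\cA(u)\ge b$.

In the trivialization of $E$ near $\infty$, the map $u$ solves the
equation with $K=0$ and has finite area. So the singularity at
$\infty$ is removable too. We obtain a holomorphic section whose class
$\sigma$ satisfies $W(\sigma)=-\cA(u)<0$. This contradicts
Lemma~\ref{lem-seidel}.
\hfill$\square$

\end{document}
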